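\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Nc}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\title[Sharp resolvent estimates for parabolic trapping]{Sharp resolvent estimates for parabolic trapping by two convex obstacles via boundary layers and derivative bound conditions}
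\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two convex obstacles with flat faces opposite one another trap a family of bouncing rays. For two cubes, the cutoff Dirichlet resolvent at frequency $k$ is known to be $O(k)$, while the known lower bound is a constant. We close this gap. For convex polytopes in any dimension, and more generally when the faces end at genuine edges, the optimal bound is $k^{1/2}$. The resonances nearest the real axis then have width of order $k^{-3/2}$, the order predicted by Weinstein for open resonators. For smooth obstacles the bound improves to $k^{\e}$. In that case we prove a non-polynomial bound under a derivative bound condition on the boundary, and show that it is sharp when the boundary leaves the faces exponentially slowly. The proofs adapt the boundary layer method from the study of damped waves on the torus.
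\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $d\ge2$, let $K_0,K_1\subset\R^d$ be disjoint compact convex sets with nonempty interior. On $\Omega=\R^d\setminus(K_0\cup K_1)$, consider the Helmholtz equation
\begin{equation}\label{helm}
(-\Delta-k^2)u=f,\qquad u|_{\p\Omega}=0,\qquad u\text{ outgoing},
\end{equation}
and write $u=\Rc(k)f$. We study the size, as $k\to+\infty$, of
\[
M(k)=\nm{1_{B_R}\Rc(k)1_{B_R}}_{L^2\to L^2},
\]
where $B_R$ is a large fixed ball. Roughly, $kM(k)$ is the longest time that a wave of frequency $k$ can spend near the obstacles. Outside a single convex obstacle $M(k)\le Ck^{-1}$ \cite{Mor75}. Outside two smooth obstacles of positive curvature there is one trapped ray, which is hyperbolic, and only a factor $\ln k$ is lost \cite{Ika82,Bur04}.

This paper concerns \emph{parabolic trapping}, in which flat parts of the two boundaries face each other. Write $z=(x,y)\in\R^{d-1}\times\R$. After a rigid motion and a dilation, our standing hypothesis is that $K_0\subset\{y\le0\}$ and $K_1\subset\{y\ge\pi\}$, and that the faces
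\[
F_0=\{x:(x,0)\in K_0\},\qquad F_1=\{x:(x,\pi)\in K_1\}
\]
satisfy $0\in\omega:=\operatorname{int}(F_0\cap F_1)$. Every vertical segment over $\omega$ is then a trapped ray.

The model case is a pair of squares or cubes. For these, Chandler-Wilde, Spence, Gibbs and Smyshlyaev \cite{CSGS20} proved that $M(k)\le Ck$, and that $M(k)\ge c$ along a sequence. The true order of growth was left open. We show that neither bound is sharp.

\begin{theorem}\label{t:poly}
If $K_0$ and $K_1$ are convex polytopes, then
\[
0<\limsup_{k\to\infty}k^{-\frac12}M(k)<\infty.
\]
\end{theorem}
\noindent Theorem \ref{t:sharp} is a more general statement, and Theorem \ref{t:res} locates the corresponding resonances.

The growth is governed by the way the boundaries leave the faces, and it is much slower when they do so smoothly.

\begin{theorem}\label{t:smoothex}
If $\p K_0$ and $\p K_1$ are $C^\infty$, then $M(k)=O(k^\e)$ for every $\e>0$. If moreover $\alpha>0$ and, for $x$ near the closed unit ball, the vertical distance between the obstacles is $\pi+\exp(-(|x|-1)_+^{-\alpha})$, then
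\[
0<\limsup_{k\to\infty}\ \ln(k)^{-\frac{\alpha+1}{\alpha}}M(k)<\infty.
\]
\end{theorem}
\noindent This follows from Theorems \ref{t:dbc} and \ref{t:lower}.

Our approach comes from the damped wave equation on the torus, where a family of trapped rays borders a damping $W$. In \cite{Kle25}, building on \cite{DK20}, Kleinhenz separates the regions $\{W\le g\}$ and $\{W\ge g\}$ at a frequency dependent level $g$, which is chosen to balance the errors. A derivative bound condition $|\nabla W|\le W/q(W)$ converts this level into a possibly non-polynomial length $q(g)$, and a Morawetz multiplier is concentrated on the resulting boundary layer.

There is no damping in \eqref{helm}, so its role is played by the radiation that leaks past the rims of the faces. For smooth obstacles, the analogue of $W$ is the slope of the boundary. For polytopes, the layer has width $k^{-1/2}$. In both cases the main difficulty is to bound the solution in the layer by the radiated flux. For damped waves this bound is immediate from the energy identity.

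\subsection{Obstacles with sharp rims}
Let $\nu$ be the unit normal to $\p\Omega$ pointing into $\Omega$, and let $e_y=(0,1)$. Let $\Gamma_j=\p K_j\setminus(F_j\times\{j\pi\})$ and $\Gamma=\Gamma_0\cup\Gamma_1$.

\begin{assumption}\label{a:sharp}
There is $c>0$ such that $|\nu-(-1)^je_y|\ge c$ almost everywhere on $\Gamma_j$, for $j=0,1$.
\end{assumption}

For an eigenvalue $\mu$ of the Dirichlet Laplacian on $\omega$ and $n\in\mathbb N$, put $k_{n,\mu}=(n^2+\mu)^{1/2}$.

\begin{theorem}\label{t:sharp}
Suppose Assumption \ref{a:sharp} holds.
\begin{enumerate}
\item There is $C>0$ such that $M(k)\le Ck^{1/2}$ for all large $k$.
\item For each $\mu$ there is $c>0$ such that $M(k_{n,\mu})\ge cn^{1/2}$ for all large $n$.
\end{enumerate}
\end{theorem}

Resonances are the poles of the meromorphic continuation of the cutoff resolvent across the positive real axis.

\begin{theorem}\label{t:res}
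Suppose Assumption \ref{a:sharp} holds.
\begin{enumerate}
\item There is $c>0$ such that every resonance $\lambda$ with large real part satisfies $|\Im\lambda|\ge c(\Re\lambda)^{-3/2}$.
\item For each $\mu$ there is $C>0$ such that, for all large $n$, there is a resonance $\lambda$ with $|\lambda-k_{n,\mu}|\le Cn^{-3/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The two faces need not have the same shape or be aligned.
\item The resonances in part (2) have width exactly of order $n^{-3/2}$. This is the order of the diffraction loss that Weinstein derived formally for a resonator with plane mirrors \cite{Wei69}. We make no claim about the leading constant.
\end{enumerate}
\end{remark}

\subsection{Smooth obstacles with general derivative bound conditions}
Suppose that the $\p K_j$ are $C^\infty$. Over a neighborhood of $\overline\omega$, the facing boundaries are graphs $y=-V_0(x)$ and $y=\pi+V_1(x)$, where the $V_j\ge0$ are smooth and convex. Put
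\[
V=V_0+V_1,\qquad W=x\cdot\nabla V.
\]
Convexity gives $W\ge V$, and both functions vanish exactly on $\overline\omega$.

\begin{assumption}\label{a:dbc}
There are $s_*>0$ and a continuous function $q:(0,s_*]\to(0,1]$, with $q(s)$ and $s/q(s)$ nondecreasing, such that near $\overline\omega$
\[
|\nabla^2V|\le\frac{W}{q(W)}\qquad\text{when }0<W\le s_*.
\]
\end{assumption}
This is modeled on the derivative bound condition of \cite{Kle25}.

\begin{theorem}\label{t:dbc}
Suppose the obstacles are smooth and Assumption \ref{a:dbc} holds. Then for all large $k$
\[
M(k)\le\frac{C}{q(k^{-3})}.
\]
Furthermore, every resonance $\lambda$ with large real part $k$ satisfies $|\Im\lambda|\ge c\,q(k^{-3})/k$.
\end{theorem}

\begin{theorem}\label{t:lower}
Suppose the obstacles are smooth and $V=\exp(-(|x|-1)_+^{-\alpha})$ near $\overline\omega$, with $\alpha>0$. Then $M(k)\ge c\ln(k)^{(\alpha+1)/\alpha}$ along a sequence $k\to\infty$.
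\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Assumption \ref{a:dbc} always holds with $q(s)=cs^\e$; see Example \ref{e:smooth}. We do not claim that Theorem \ref{t:dbc} is sharp for every profile.
\item Pairs of obstacles that are not smooth and do not satisfy Assumption \ref{a:sharp} are not treated here.
\end{enumerate}
\end{remark}

\subsection{Literature Review}
For an arbitrary smooth obstacle, $M(k)$ grows at most exponentially \cite{Bur98}. The study of two strictly convex obstacles goes back to Ikawa \cite{Ika82}, who also showed that resonances can approach the real axis when the curvature degenerates \cite{Ika85}.

For flat faces, bouncing ball quasimodes were used in \cite{CGLL09} to bound the condition numbers of boundary integral operators from below. The first polynomial upper bound is that of \cite{CSGS20}. It was proved with a Morawetz multiplier whose vector field is perpendicular to the trapped rays, and Lemma \ref{l:mor} below is a variant of that estimate. To our knowledge the bounds of \cite{CSGS20} were the best available. Without obstacles, degenerate unstable trapping on smooth warped products was analyzed by separation of variables in \cite{CW13,Chr13}. The $k^\e$ bound in Theorem \ref{t:smoothex} is an obstacle counterpart of \cite{Chr13}.

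In optics, two facing plane mirrors form a Fabry--P\'erot resonator. Its losses were computed numerically by Fox and Li \cite{FL61}. Weinstein \cite{Wei69} explained them using the Wiener--Hopf solution for the open end of a waveguide. Lemma \ref{l:div} is a soft substitute for that solution.

For damped waves on the torus, the stationary resolvent is of order $k^{1/2}$ when the damping is the indicator function of a strip; see Nonnenmacher's appendix to \cite{AL14}, and \cite{Sta17}. Polynomially vanishing damping is treated in \cite{DK20}, and non-polynomial damping in \cite{Kle25}. Theorems \ref{t:poly} and \ref{t:smoothex} show that scattering by obstacles is sensitive to the edge in the same way.

Lemma \ref{l:mourre} is a quantitative form of Mourre's differential inequality \cite{Mou81}. It uses a commutator that is only weakly positive, as in \cite{BKM96}, and a bounded function of the conjugate operator, as in \cite{Ger08}.

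\subsection{Proof Outline}
Section \ref{s:app} deduces Theorems \ref{t:poly} and \ref{t:smoothex} from the general results. Section \ref{s:mor} proves Morawetz estimates that hold for all convex pairs under our standing hypothesis, and relates complex frequencies to real ones.

Section \ref{s:sharp} proves Theorems \ref{t:sharp} and \ref{t:res}. We average the solution along the trapped rays and show that the average is small in a layer of width $k^{-1/2}$ around $\p\omega$.

Section \ref{s:smooth} proves Theorems \ref{t:dbc} and \ref{t:lower}. We regularize $W$ below a level $g$ and truncate the Morawetz multiplier at the frequency $1/q(g)$. Appendix \ref{s:appx} contains two elementary lemmas.

\section{Applications}\label{s:app}

\begin{example}[Proof of Theorem \ref{t:poly}]
Let $K_j$ be a convex polytope. Then $F_j\times\{j\pi\}$ is one of its finitely many facets, and the other facets have different normals. So Assumption \ref{a:sharp} holds and Theorem \ref{t:sharp} applies. The assumption also holds for two coaxial solid circular cylinders, which model round mirrors. \qed
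\end{example}

\begin{example}[Proof of Theorem \ref{t:smoothex}]\label{e:smooth}
For smooth obstacles, Lemma \ref{l:auto} gives $|\nabla^2V|\le CV^{1-\e}\le CW^{1-\e}$. So we may take $q(s)=cs^\e$, and Theorem \ref{t:dbc} gives $M(k)\le Ck^{3\e}$.

Now let $V=\exp(-r^{-\alpha})$, where $r=|x|-1>0$ is small. Then $W\simeq r^{-\alpha-1}V$, $|\nabla^2V|\simeq r^{-\alpha-1}W$ and $\ln(1/W)\simeq r^{-\alpha}$. So we may take
\[
q(s)=c\ln(1/s)^{-\frac{\alpha+1}{\alpha}}.
\]
Theorems \ref{t:dbc} and \ref{t:lower} now give matching upper and lower bounds. \qed
\end{example}

\section{Morawetz estimates and scattering theory}\label{s:mor}

Fix $R\ge10$ with $K_0\cup K_1\subset B_{R-4}$. Since $R$ can be increased, it suffices to consider $f$ supported in $B_{R-1}$. Let $k$ be large, let $u=\Rc(k)f$, extended by zero to the obstacles, and let $\sigma=\p_\nu u$. Define
\begin{equation}\label{NQ}
N=\nm u_{L^2(B_R)},\qquad Q^2=k\nm fN+N^2+\nm f^2.
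\end{equation}
Unmarked norms are $L^2$ norms. The constants in $\lesssim$ and $\simeq$ do not depend on $k$ or $f$.

Integration by parts gives $\nm{\nabla u}_{L^2(B_{R-1})}\lesssim kN+\nm f$. The free resolvent $\Rc_0(k)$ is $O(k^{-1})$ from $\jp z^{-3/2}L^2$ to $\jp z^{3/2}L^2$. If $\chi\in C_c^\infty(B_R)$ equals $1$ near $\overline{B_{R-1}}$, then $(1-\chi)u=\Rc_0(k)[\Delta,\chi]u$ and $\nm{[\Delta,\chi]u}\lesssim kN$. Therefore
\begin{equation}\label{weight}
\nm{\jp z^{-3/2}u}\lesssim N.
\end{equation}

For a real Lipschitz vector field $Z$ and a real smooth function $p$, both compactly supported, the Morawetz--Rellich identity is
\begin{multline}\label{rellich}
\int_\Omega\Big(2\Re\sum_{i,j}\p_iZ_j\,\p_iu\,\p_j\bar u+(\Div Z-p)(k^2|u|^2-|\nabla u|^2)\Big)+\int_{\p\Omega}(Z\cdot\nu)|\sigma|^2\\
=\Re\int_\Omega f(2Z\cdot\nabla\bar u+p\bar u)+\frac12\int_\Omega(\Delta p)|u|^2.
\end{multline}
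On Lipschitz domains $\sigma\in L^2(\p\Omega)$ \cite[Theorem 4.24]{McL00}, and the identity remains valid; see \cite[Section 2]{CSGS20}. When $Z$ and $p$ do not depend on $k$, the right hand side is $O(Q^2)$.

For $z\in\p K_j$ put $h(z)=(z-j\pi e_y)\cdot\nu(z)$. On $\p K_0$ this equals $\max_{z'\in K_0}z'\cdot\nu$, which is a continuous function of $\nu$. It vanishes only at $\nu=e_y$, and it is at least $c|\nu_x|$ because $0\in\omega$. Since $y\nu_y=h-x\cdot\nu_x$, we obtain
\begin{equation}\label{hbound}
|y\nu_y|\lesssim h\quad\text{on }\p K_0.
\end{equation}
Here and below, the statements for $K_1$ follow by the reflection $y\mapsto\pi-y$. Under Assumption \ref{a:sharp} we have $h\gtrsim1$ on $\Gamma$.

\begin{lemma}\label{l:mor}
We have
\[
\nm{\nabla_xu}_{L^2(B_{5R})}+\nm{\p_yu}_{L^2(B_{5R}\cap\{y\notin[-1,\pi+1]\})}+\nm{h^{1/2}\sigma}_{L^2(\p\Omega)}\lesssim Q.
\]
\end{lemma}
\begin{proof}
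Fix a small $\e_0>0$. Let $b(y)$ be a smooth convex function that vanishes on $[0,\pi]$ and equals $\dist(y,[0,\pi])-\e_0$ when this distance exceeds $2\e_0$. Put
\[
\Phi_1=(1+|x|^2+b^2)^{1/2},\qquad\Phi_2=2\jp z-20R,\qquad\Phi=\tfrac12\big(\Phi_1+\Phi_2+\psi(\Phi_1-\Phi_2)\big),
\]
where $\psi$ is smooth and convex with $\psi(s)=|s|$ for $|s|\ge1$. Then $\Phi$ is smooth and convex. It equals $\Phi_1$ on $B_{5R}$ and $\Phi_2$ near infinity. The Hessian of $\Phi_1$ is at least $\Phi_1^{-3}(dx^2+b'^2dy^2)$.

On $\p K_0$ we have $\Phi_1\nabla\Phi\cdot\nu=h+(bb'-y)\nu_y$, with $0\le bb'-y\le2\e_0$. Where $\nu_y\ge0$ this is at least $h$. Where $\nu_y<0$ we have $h\gtrsim1$, so it is at least $h/2$ if $\e_0$ is small.

Use \eqref{rellich} on a large ball, with $Z=\nabla\Phi$ and $p=\Delta\Phi$. By the far field expansion of $u$, the additional term on the sphere tends to
\[
4k\lim_{r\to\infty}\Im\int_{|z|=r}\bar u\,\p_ru=-4k\Im\int f\bar u\le4Q^2.
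\]
The remaining terms on the right are $O(Q^2)$, by \eqref{weight} and the bound $|\Delta^2\Phi|\lesssim\jp z^{-3}$.
\end{proof}

With the Poincar\'e inequality, Lemma \ref{l:mor} leads only to $N\lesssim Q$, which is the bound $M(k)\lesssim k$. Away from the trapped set we gain a full power of $k$.

\begin{lemma}\label{l:away}
Let $\mathcal O$ be a fixed neighborhood of $\overline\omega$ and let $\mathcal A=\{|x|<2R,\ |y|<R\}\setminus(\mathcal O\times[0,\pi])$. Then
\[
\nm{\nabla u}_{L^2(\mathcal A)}+k\nm u_{L^2(\mathcal A)}\lesssim Q.
\]
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(\{|x|<3R\})$ be real and let $y_0\in\{0,\pi\}$. If $y_0=\pi$, assume that $\supp\chi\cap F_0=\emptyset$. For $i=1,2$, let $\theta_i\in C^\infty(\R;[0,1])$ equal $1$ for $y\ge-iR$ and $0$ for $y\le-(i+1)R$. Use \eqref{rellich} with
\[
\beta=\min(y-y_0,0)\theta_2,\qquad Z=\chi^2\beta e_y,\qquad p=\chi^2\beta'(1-\theta_1).
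\]

The field $Z$ vanishes on $K_1$. On $\p K_0\cap\{x\in\supp\chi\}$ we have $|\beta|\lesssim|y|$, because $y\le-c$ there when $y_0=\pi$. So the boundary term is $O(Q^2)$, by \eqref{hbound} and Lemma \ref{l:mor}.

For $-R<y<y_0$, the volume integrand is
\[
\chi^2(|\p_yu|^2+k^2|u|^2-|\nabla_xu|^2)+4\chi\beta\Re(\nabla\chi\cdot\nabla_xu\,\p_y\bar u)\ge\chi^2(\tfrac12|\p_yu|^2+k^2|u|^2)-C|\nabla_xu|^2.
\]
For $y<-R$ it is at least $-C|\nabla u|^2$, since $\Div Z-p\ge0$. Lemma \ref{l:mor} therefore gives
\[
\int_{-R<y<y_0}\chi^2(|\nabla u|^2+k^2|u|^2)\lesssim Q^2.
\]
Finitely many of these regions and their reflections cover $\mathcal A$, up to a null set.
\end{proof}

We next pass from complex to real frequencies. For $|\lambda-k|\le2$, the cutoff free resolvent is holomorphic in $\lambda$ and is $O(k^{j-1})$ from $L^2$ to $H^j$, for $j=0,1$. A solution at frequency $\lambda$ is called outgoing if $(1-\chi)\tilde u=\Rc_0(\lambda)[\Delta,\chi]\tilde u$ for cutoffs $\chi$ equal to $1$ near the obstacles and the source. The continued resolvent produces outgoing solutions, and at a resonance there is a nonzero outgoing solution with no source. See \cite[Chapters 3 and 4]{DZ19} and, for even $d$, \cite{Vai89}.

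\begin{lemma}\label{l:complex}
Let $|\lambda-k|\le1$ and $\supp\tilde f\subset B_{R-3}$. Let $\tilde u$ be an outgoing Dirichlet solution of $(-\Delta-\lambda^2)\tilde u=\tilde f$. Then there is $f$, supported in $B_{R-1}$, such that $u=\Rc(k)f$ satisfies
\[
u=\tilde u\ \text{ and }\ f=\tilde f+(\lambda^2-k^2)u\ \text{ on }B_{R-2},\qquad\nm{f-\tilde f}\lesssim k|\lambda-k|N.
\]
In particular, a resonance with large real part $k$ and $|\Im\lambda|\le1$ has $|\Im\lambda|\gtrsim(kM(k))^{-1}$.
\end{lemma}
\begin{proof}
Take $\chi_0\in C_c^\infty(B_{R-2})$ equal to $1$ near $\overline{B_{R-3}}$, and $\chi_1\in C_c^\infty(B_{R-1})$ equal to $1$ on $B_{R-2}$. Put $G=[\Delta,\chi_0]\tilde u$ and $u=\chi_1\tilde u+(1-\chi_1)\Rc_0(k)G$. Then $u$ is outgoing at frequency $k$, and
\[
f:=(-\Delta-k^2)u=\tilde f+(\lambda^2-k^2)\chi_1\tilde u+[\Delta,\chi_1](\Rc_0(k)-\Rc_0(\lambda))G.
\]
We have $\nm G\lesssim kN$, and hence $\nm{\chi_1\tilde u}\lesssim N$. By Cauchy's estimate, the cutoff of $\Rc_0(k)-\Rc_0(\lambda)$ is $O(|\lambda-k|)$ from $L^2$ to $H^1$. This proves the bound on $f-\tilde f$.

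At a resonance take $\tilde f=0$ and $\tilde u\ne0$. Then $N>0$, since otherwise $G=0$ and $\tilde u=0$. The last claim follows from $N\le M(k)\nm f$.
\end{proof}

\section{Proofs for sharp rims, Theorems \ref{t:sharp} and \ref{t:res}}\label{s:sharp}

In this section Assumption \ref{a:sharp} holds, $n$ is an integer nearest to $k$, and
\[
\ell=k^{-1/2}.
\]
This is the largest scale on which a nearly vertical beam spreads by its own width during one crossing. The upper bound follows from the next estimate.

\begin{proposition}\label{p:main}
We have $N^2\lesssim\ell Q^2+\nm f^2$.
\end{proposition}

Indeed, by \eqref{NQ} it gives $N^2\lesssim k^{1/2}\nm fN+\ell N^2+\nm f^2$. Hence $N\lesssim k^{1/2}\nm f$, which is Theorem \ref{t:sharp}(1).

\subsection{Localizing to the slab}
Fix $\chi\in C_c^\infty(\{|x|<2R\};[0,1])$ equal to $1$ for $|x|\le R$. We begin with a multiplier whose derivative is concentrated on a thin layer, as in \cite{DK20,Kle25}.

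\begin{lemma}\label{l:layer}
We have $\displaystyle\int_{\ell<\dist(y,[0,\pi])<2\ell}\chi^2|\p_yu|^2\lesssim\ell Q^2$.
\end{lemma}
\begin{proof}
Choose a smooth nondecreasing $\beta_0$ that equals $-1$ on $(-\infty,-3]$ and $0$ on $[0,\infty)$, with $\beta_0'>0$ on $[-2,-1]$. Let $\beta(y)$ be $\beta_0(y/\ell)$ times a fixed cutoff equal to $1$ for $y\ge-1$ and to $0$ for $y\le-2$. Use \eqref{rellich} with $Z=\chi^2\beta e_y$ and $p=\Div Z$.

The field $Z$ is bounded and vanishes for $y\ge0$, and $h\gtrsim1$ on $\Gamma_0$. So the boundary term is $O(Q^2)$. On the support of $Z$, Lemma \ref{l:away} gives $\nm{\nabla u}+k\nm u\lesssim Q$. Also $|p|\lesssim\ell^{-1}\le k$ and $|\Delta p|\lesssim\ell^{-3}\le k^2$. Hence every term other than $2\int_{y>-1}\chi^2\beta'|\p_yu|^2$ is $O(Q^2)$. This proves the bound below the slab, and reflection gives it above the slab.
\end{proof}

Let $\theta(y)$ equal $1$ on $[-\ell,\pi+\ell]$ and be supported in $(-2\ell,\pi+2\ell)$, with $|\theta^{(i)}|\lesssim\ell^{-i}$. Put $U=\chi\theta u$. Let $\sigma_j(x)=\sigma(x,j\pi)$ on $F_j$, extended by zero. Then on $\R^d$
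\begin{equation}\label{Ueq}
(\Delta+k^2)U=\sigma_0(x)\delta(y)+\sigma_1(x)\delta(y-\pi)-\theta f+\mathcal E,
\end{equation}
where
\[
\mathcal E=\theta\sigma\,dS|_\Gamma+\chi(2\theta'\p_yu+\theta''u)+\theta(2\nabla\chi\cdot\nabla_xu+u\Delta\chi).
\]
Let $\mathsf e$ be the image of the measure $|\mathcal E|$ under $(x,y)\mapsto x$. Define
\[
P_\ell(x)=\ell^{1-d}\jp{x/\ell}^{-d},\qquad H=P_\ell*\Big(\mathsf e+\int(|f|+|U|)\,dy\Big).
\]

\begin{lemma}\label{l:H}
We have $\nm H\lesssim Q$. There is also $C_0>0$ such that $\supp\mathsf e\subset\{\dist(x,\omega^c)\le C_0\ell\}$.
\end{lemma}
\begin{proof}
The kernels $P_\ell$ are bounded in $L^1(\R^{d-1})$. Apply the Cauchy--Schwarz inequality in $y$. By Lemma \ref{l:layer}, the term with $\theta'$ contributes $O(Q)$. By Lemma \ref{l:away}, the term with $\theta''$ contributes $O(\ell^{-3/2}Q/k)$. The other volume terms contribute $O(Q)$, by Lemma \ref{l:mor} and \eqref{weight}.

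The boundary of a convex body has area $O(\ell^{d-1})$ in any ball of radius $3\ell$. Therefore $\int_\Gamma P_\ell(x-x')|\theta(y')|\,dS(x',y')\lesssim1$ for every $x$. By Cauchy--Schwarz, the surface term contributes $O(\nm\sigma_{L^2(\Gamma)})=O(Q)$.

Finally, $K_0$ contains the convex hull of $F_0\times\{0\}$ and an interior point. So if $C_0$ is large, the conditions $\dist(x,F_0^c)>C_0\ell$ and $-2\ell\le y<0$ force $(x,y)\in\operatorname{int}K_0$, where $\mathcal E$ vanishes. The same holds for $K_1$, and the claim about the support follows.
\end{proof}

\subsection{Averaging along the trapped rays}
Fix $0\le\rho\in C_c^\infty(\{|x|<1\})$ with integral $1$, and let $\rho_\ell=\ell^{1-d}\rho(\cdot/\ell)$. Define
\[
w=\int U\sin(ny)\,dy,\qquad w_\ell=\rho_\ell*w,\qquad f_\ell=\rho_\ell*\int\theta f\sin(ny)\,dy.
\]
Let $C_1=C_0+1$ and $\Nc=\{x:\dist(x,\omega^c)\le C_1\ell\}$. Since $\sin(ny)$ vanishes on both faces, \eqref{Ueq} and Lemma \ref{l:H} give
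\begin{equation}\label{weq}
(\Delta_x+k^2-n^2)w_\ell=G_\ell-f_\ell,\qquad\supp G_\ell\subset\Nc,\qquad\nm{G_\ell}\lesssim Q.
\end{equation}

To show that $w_\ell$ is small on $\Nc$, we relate it to the $\sigma_j$, which vanish off the faces. Write $a(\ell D)$ for the Fourier multiplier in $x$ with symbol $a(\ell\xi)$. For $\Xi\in\R^{d-1}$ put
\[
t(\Xi)=k-n-\tfrac12|\Xi|^2,\qquad\kappa(\Xi)=n+t(\Xi).
\]

\begin{lemma}\label{l:rel}
Let $a$ range over a bounded set of Schwartz functions, and let $\epsilon_0=1$ and $\epsilon_1=(-1)^{n+1}$. Then, pointwise in $x$ and for $j=0,1$,
\begin{align}
|(a\sin\pi t)(\ell D)\sigma_j|&\lesssim H,\label{rel1}\\
\Big|2n\,a(\ell D)w-\epsilon_j\Big(a\,\frac{\sin\pi t}{t}\Big)(\ell D)\sigma_j\Big|&\lesssim H.\label{rel2}
\end{align}
Furthermore,
\begin{equation}\label{Nw}
N\lesssim\nm{w_\ell}+\ell Q.
\end{equation}
\end{lemma}
\begin{proof}
Since $k\ell^2=1$, we have $\kappa(\ell D)^2=k^2+\Delta_x+\frac14|\ell D|^4$. Suppose that $\Psi(\cdot,y)$ stays in a bounded set of Schwartz functions for $y\in[-1,\pi+1]$. Then the kernels of $\Psi(\ell D,y)$ and $|\ell D|^4\Psi(\ell D,y)$ are $O(P_\ell)$. Applying $\Psi(\ell D,y)$ to \eqref{Ueq} and integrating in $y$ gives
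\begin{equation}\label{test}
\int\big((\p_y^2+\kappa^2)\Psi\big)(\ell D,y)\,U(\cdot,y)\,dy=\Psi(\ell D,0)\sigma_0+\Psi(\ell D,\pi)\sigma_1+O(H).
\end{equation}
The choice $\Psi=a\sin(\kappa(\pi-y))$ gives \eqref{rel1} for $j=0$. Next take
\[
\Psi=a\,\frac{\sin(\kappa(\pi-y))-\sin(n(\pi-y))}{t}=a\,(\pi-y)\int_0^1\cos\big((n+rt)(\pi-y)\big)\,dr.
\]
The second expression shows that its Schwartz seminorms are bounded uniformly in $k$. Moreover
\[
(\p_y^2+\kappa^2)\Psi=(-1)^n(2n+t)a\sin(ny),\qquad\Psi|_{y=0}=(-1)^na\,\frac{\sin\pi t}{t},\qquad\Psi|_{y=\pi}=0.
\]
Since $|(ta)(\ell D)w|\lesssim H$, this gives \eqref{rel2} for $j=0$. Reflection gives both estimates for $j=1$.

For \eqref{Nw}, take $a_0\in C_c^\infty(\{|\Xi|<1/2\})$ equal to $1$ near $0$. On its support $|t|\le5/8$ and $|\hat\rho|\ge1/2$. So \eqref{rel2} with $a=a_0t/\sin\pi t$ yields
\[
\nm{a_0(\ell D)\sigma_j}\lesssim k\nm{w_\ell}+Q.
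\]
Now use \eqref{test} with $\Psi=a_0k\kappa^{-1}\sin(\kappa(y_0-y))1_{y<y_0}$, for which $(\p_y^2+\kappa^2)\Psi=ka_0\delta(y-y_0)$. It gives
\[
\nm{a_0(\ell D)U(\cdot,y_0)}\lesssim\nm{w_\ell}+Q/k\qquad\text{for }y_0\in\supp\theta.
\]
Also $\nm{U-a_0(\ell D)U}\lesssim\ell\nm{\nabla_xU}\lesssim\ell Q$ by Lemma \ref{l:mor}. Finally, $N\le\nm U+CQ/k$ by Lemma \ref{l:away}.
\end{proof}

The next lemma replaces the estimate on the damped region that is available for damped waves.

\begin{lemma}\label{l:small}
We have $\nm{w_\ell}_{L^2(\Nc)}+\ell\nm{\nabla w_\ell}_{L^2(\Nc)}\lesssim Q/k$.
\end{lemma}
\begin{proof}
Fix $x\in\Nc$. For some $j$, the point $x$ is within $C_1\ell$ of a point outside $\operatorname{int}F_j$. Since $F_j$ is convex, there is a unit vector $e$ such that $(x-x')\cdot e\le C_1\ell$ for all $x'\in F_j$.

Let $a$ be $\hat\rho$ or one of the functions $\Xi_i\hat\rho$. By Lemma \ref{l:div} we can write
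\[
a\,\frac{\sin\pi t}{t}=A+B\sin\pi t.
\]
Here $A$ and $B$ lie in a fixed bounded set of Schwartz functions, and the inverse Fourier transform of $A$ vanishes on $\{X\cdot e\le C_1\}$. Since $\sigma_j$ is supported in $F_j$, it follows that $(A(\ell D)\sigma_j)(x)=0$. Now \eqref{rel1} and \eqref{rel2} give $n|a(\ell D)w(x)|\lesssim H(x)$, uniformly in $x\in\Nc$. Integrate over $\Nc$ and use Lemma \ref{l:H}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
The function $w_\ell$ is smooth and supported in $\{|x|<3R\}$, so $\nm{w_\ell}\lesssim\nm{\nabla w_\ell}$. Pair \eqref{weq} with $x\cdot\nabla w_\ell+\frac{d-1}2w_\ell$ and take real parts. The term with $k^2-n^2$ drops out, and Lemma \ref{l:small} gives
\[
\nm{\nabla w_\ell}^2\lesssim Q\cdot\frac{Q}{k\ell}+\nm f\nm{\nabla w_\ell}.
\]
Since $(k\ell)^{-1}=\ell$, we get $\nm{w_\ell}^2\lesssim\ell Q^2+\nm f^2$. Combine this with \eqref{Nw}.
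\end{proof}

\subsection{The lower bound and the resonances}
Lemma \ref{l:small} also shows that $w_\ell$ nearly solves a Dirichlet problem on $\omega$. Since $\omega$ is convex, its Dirichlet Laplacian has domain $H^2(\omega)\cap H_0^1(\omega)$ \cite[Theorem 3.2.1.2]{Gri85}.

\begin{lemma}\label{l:dir}
For $\varphi\in H^2(\omega)\cap H^1_0(\omega)$,
\[
\Big|\int_\omega w_\ell(\Delta+k^2-n^2)\varphi+\int_\omega f_\ell\varphi\Big|\lesssim\ell^{3/2}Q\nm\varphi_{H^2}.
\]
\end{lemma}
\begin{proof}
By \eqref{weq} and Green's formula, the expression equals $\int_\omega G_\ell\varphi+\int_{\p\omega}w_\ell\,\p_{\mathbf n}\varphi$, where $\mathbf n$ is the outer normal of $\omega$.

The trace theorem holds uniformly on the dilates $r\p\omega$ for $1/2\le r\le1$. Together with the Poincar\'e inequality along rays, it gives
\[
\nm\varphi_{L^2(\omega\cap\Nc)}\lesssim\ell^{3/2}\nm\varphi_{H^2},\qquad\nm{\p_{\mathbf n}\varphi}_{L^2(\p\omega)}\lesssim\nm\varphi_{H^2}.
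\]
Integrating along rays outside $\omega$ and using Lemma \ref{l:small},
\[
\nm{w_\ell}^2_{L^2(\p\omega)}\lesssim\ell^{-1}\nm{w_\ell}^2_{L^2(\Nc)}+\ell\nm{\nabla w_\ell}^2_{L^2(\Nc)}\lesssim\ell^3Q^2.
\]
These bounds and \eqref{weq} prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(2)]
Let $\phi$ be a real normalized Dirichlet eigenfunction of $\omega$ with eigenvalue $\mu$. Put $k=k_{n,\mu}$ and
\[
\tilde f=\phi(x)\sin(ny)1_{\omega\times(0,\pi)}.
\]
Take $f=\tilde f$. Then $\int_\omega f_\ell\phi\to\pi/2$ as $n\to\infty$, so Lemma \ref{l:dir} with $\varphi=\phi$ gives $Q^2\gtrsim k^{3/2}$. Since $\nm f\simeq1$, \eqref{NQ} forces $N\gtrsim k^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:res}]
Part (1) follows from Theorem \ref{t:sharp}(1) and Lemma \ref{l:complex}.

For part (2), keep $k$ and $\tilde f$ as in the previous proof, and put $\zeta=\lambda^2-k^2$ for $\lambda$ near $k$. Suppose that the disc $|\zeta|\le A\ell$ contains no resonance. We derive a contradiction when $A$ is large and $n\ge n(A)$. The implicit constants below do not depend on $A$.

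Apply Lemma \ref{l:complex} to $\tilde u=\Rc(\lambda)\tilde f$. It produces $f$ and $u$ with $\nm f\lesssim1+A\ell N$, and with $f_\ell=\tilde f_\ell+\zeta w_\ell$ on $\omega$. Let $m(\zeta)$ be the orthogonal projection of $w_\ell|_\omega$ onto the eigenspace of $\mu$. It depends linearly on $u|_{B_{R-2}}=\tilde u|_{B_{R-2}}$, so it is holomorphic in $\zeta$. Also $\nm m\lesssim N$.

Apply Lemma \ref{l:dir} with $\varphi=(\Delta+\mu)^{-1}\psi$, for $\psi$ orthogonal to the eigenspace. With Lemma \ref{l:small}, this gives $\nm{w_\ell}\lesssim\nm m+\nm f+\ell^{3/2}Q$. By \eqref{Nw} and \eqref{NQ},
\[
N\lesssim\nm m+\nm f+(\nm fN)^{1/2}+\ell N.
\]
For $n$ large $A\ell$ is small, and we conclude that
\begin{equation}\label{Nm}
N\lesssim\nm m+1.
\end{equation}

Put $\eta=\ell N$. Then \eqref{NQ} gives $\ell^3Q^2\lesssim1+A\eta^2$. Lemma \ref{l:dir}, now with $\varphi$ in the eigenspace, yields $|\zeta|\nm m\lesssim1+A^{1/2}\eta$. On the circle $|\zeta|=A\ell$, this and \eqref{Nm} give
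\[
A\eta\lesssim1+A^{1/2}\eta.
\]
For large $A$ it follows that $\ell\nm m\lesssim\eta\lesssim A^{-1}$ on the circle. By the maximum principle, $\ell\nm{m(0)}\lesssim A^{-1}$.

At $\zeta=0$, however, the previous proof gives $N\gtrsim\ell^{-1}$, so $\ell\nm{m(0)}\gtrsim1$ by \eqref{Nm}. This is the contradiction. Hence there is a resonance with $|\lambda-k|\lesssim A\ell/k=Ak^{-3/2}$.
\end{proof}

\section{Proofs for smooth obstacles, Theorems \ref{t:dbc} and \ref{t:lower}}\label{s:smooth}

Put $g=k^{-3}$. This level is chosen so that the error made by regularizing $W$ is no larger than the other terms in Lemma \ref{l:flux}.

By Lemma \ref{l:auto} we may replace $q$ by $\max(q,cs^{1/6})$, which only strengthens the conclusion. Along a ray leaving $\omega$, the function $W$ rises from zero and satisfies $x\cdot\nabla W\lesssim W/q(W)$. Therefore $\int_0^{s_*}q(s)\,ds/s<\infty$, and monotonicity gives $q(s)\lesssim1/\ln(1/s)$. So we may assume
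\begin{equation}\label{qsize}
\ln k\lesssim q(g)^{-1}\lesssim k^{1/2}.
\end{equation}

\subsection{Straightening the channel}
Let $L=\pi+V$ and $Y=(y+V_0)/L\in(0,1)$. The map from $u$ to $L^{1/2}u$, written in the coordinates $(x,Y)$, is unitary. It turns $\p_y$ into $L^{-1}\p_Y$, and $\nabla_x$ into $\nabla_x+\mathcal G$, where
\[
\mathcal G=\gamma\p_Y+\tfrac12\p_Y\gamma,\qquad\gamma=L^{-1}(\nabla V_0-Y\nabla V).
\]

Fix a small $c_0>0$. Let $\chi_1\in C_c^\infty(\{V<c_0\};[0,1])$ equal $1$ on $\{V\le c_0/2\}$, and put $v=\chi_1L^{1/2}u$. By Lemma \ref{l:away},
\begin{equation}\label{Nv}
\nm v\le N\le\nm v+CQ/k.
\end{equation}

We extend the coefficients to all $x\in\R^{d-1}$. Let $\chi_2=\psi_0(V/c_0)$, extended by zero, where $\psi_0\in C^\infty(\R;[0,1])$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. From now on replace $\gamma$ by $\chi_2\gamma$. Define $\widetilde W$ and $\widetilde V$ by
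\[
\widetilde W=2\chi_2L^{-3}W+(1-\chi_2)+g|x|^2\jp x^{-2},\qquad x\cdot\nabla\widetilde V=\widetilde W,\qquad\widetilde V(0)=-\pi^{-2}.
\]
On the convex set $\{V\le c_0\}$ we then have $\widetilde V=-L^{-2}+g\ln\jp x$.

Let $\mathcal H=\jp x^{-1}H_0^1(\R^{d-1}\times(0,1))$. On $\mathcal H$, consider the Hermitian forms determined by
\[
\fp(v',v')=\int\big(|\nabla_xv'|^2-\widetilde V|\p_Yv'|^2-k^2|v'|^2\big)+\fr(v',v'),\qquad\fr(v',v')=2\Re\jp{\nabla_xv',\mathcal Gv'}+\nm{\mathcal Gv'}^2.
\]
With $F=L^{1/2}(\chi_1f-[\Delta,\chi_1]u)$, equation \eqref{helm} becomes
\begin{equation}\label{veq}
\fp(v,v')=\jp{F,v'}-g\jp{\ln\jp x\,\p_Yv,\p_Yv'}\qquad\text{for all }v'\in\mathcal H.
\end{equation}

Let $\Xc=x\cdot\nabla_x+\frac{d-1}2$. The dilations $e^{t\Xc}$ are unitary on $L^2$ and form a strongly continuous group on $\mathcal H$. Let $\fb$ and $\fb'$ be the first and second derivatives of $\fp(e^{t\Xc}\cdot,e^{t\Xc}\cdot)$ at $t=0$. The derivative bound condition enters through the next lemma.

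\begin{lemma}\label{l:comm}
If $c_0$ is small enough, there is $\Lambda\simeq q(g)^{-1}$ such that for all $v'\in\mathcal H$
\[
\fb(v',v')\simeq\nm{\nabla_xv'}^2+\nm{\widetilde W^{1/2}\p_Yv'}^2,\qquad|\fb'(v',v')|\le\Lambda\,\fb(v',v').
\]
\end{lemma}
\begin{proof}
Consider a term with coefficient $a(x,Y)$ that contains $j$ derivatives in $x$. Differentiation in $t$ replaces $a$ by $ja-x\cdot\nabla a$. Therefore
\begin{align*}
\fb(v',v')&=2\nm{\nabla_xv'}^2+\int\widetilde W|\p_Yv'|^2+\fr_1,\\
\fb'(v',v')&=4\nm{\nabla_xv'}^2-\int(x\cdot\nabla\widetilde W)|\p_Yv'|^2+\fr_2,
\end{align*}
where $\fr_1$ and $\fr_2$ come from $\fr$.

By Lemma \ref{l:auto}, the derivatives of $\chi_2$ are $O(c_0^{-\e})$ and are supported where $V\simeq c_0$. Using that lemma again, for $j\le2$
\[
|(x\cdot\nabla)^j\gamma|+|(x\cdot\nabla)^j\p_Y\gamma|\le CV^{3/4}1_{V\le2c_0}\le Cc_0^{1/4}\widetilde W^{1/2},
\]
with $C$ independent of $c_0$. The Poincar\'e inequality in $Y$ now gives
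\[
|\fr_1|+|\fr_2|\le Cc_0^{1/4}\big(\nm{\nabla_xv'}^2+\nm{\widetilde W^{1/2}\p_Yv'}^2\big).
\]
This proves the first claim, and we now fix $c_0$.

It remains to show that $|x\cdot\nabla\widetilde W|\lesssim\widetilde W/q(g)$. On $\overline\omega$ and outside $\{V<c_0\}$, we even have $|x\cdot\nabla\widetilde W|\lesssim\widetilde W$. On $\{0<V<c_0\}$ we have $\widetilde W\gtrsim W+g$ and $|x\cdot\nabla\widetilde W|\lesssim\widetilde W+|\nabla^2V|$. Treating $\{W\le g\}$ and $\{W\ge g\}$ separately, Assumption \ref{a:dbc} gives
\[
|\nabla^2V|\le\frac{W}{q(W)}\le\frac{W+g}{q(g)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:dbc}}
Write $|v'|_\fb=\fb(v',v')^{1/2}$ and let $s_0=C_2\Lambda$, where $C_2$ is a large constant. For $s\ge s_0$ put $X=\Xc/s$, and define
\[
T_s=(1-X^2)^{-1}=\frac s2\int e^{-s|t|}e^{t\Xc}\,dt,\qquad S_s=XT_s=\frac s2\int\operatorname{sgn}(t)e^{-s|t|}e^{t\Xc}\,dt.
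\]
Then $s\p_sT_s=-2S_s^2$. Both operators have norm at most $1$ on $L^2$. Lemma \ref{l:comm} gives $|e^{t\Xc}v'|_\fb\le e^{\Lambda|t|/2}|v'|_\fb$, so both have norm at most $2$ for $|\cdot|_\fb$. Our truncated Morawetz multiplier is
\[
\Psi_{s,s'}=\int_s^{s'}S_r\,\frac{dr}{r}.
\]

\begin{lemma}\label{l:flux}
If $C_2$ is large, then $|\fp(v,\Psi_{s,s'}v)|\lesssim Q^2/k$ for all $s'\ge s\ge s_0$.
\end{lemma}
\begin{proof}
Write $\Psi=\Psi_{s,s'}$. At the spectral value $\Xc=ia$, it acts as multiplication by $\int_s^{s'}ia(r^2+a^2)^{-1}dr$. So its $L^2$ norm is at most $\pi/2$. It also commutes with $\p_Y$.

Use \eqref{veq} with $v'=\Psi v$. The term with $f$ is $O(\nm fN)$. The term with $g$ is $O(g(kN+\nm f)^2)$. Since $g=k^{-3}$, both are $O(Q^2/k)$.

The function $[\Delta,\chi_1]u$ has norm $O(Q)$ by Lemma \ref{l:mor}. It is supported in $\mathcal C=\{c_0/2\le V\le c_0\}$. Split $v$ into its part on $\{V<c_0/4\}$ and the rest. The rest has norm $O(Q/k)$, by Lemma \ref{l:away}. The first part reaches $\mathcal C$ under $e^{t\Xc}$ only when $|t|\ge c$. Hence
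\[
\nm{1_{\mathcal C}\Psi v}\lesssim Q/k+e^{-cs_0}N.
\]
By \eqref{qsize}, $e^{-cs_0}\le k^{-1}$ if $C_2$ is large. Since $N\le Q$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:mourre}
If $C_2$ is large, then $|T_sv|_\fb^2+|S_sv|_\fb^2\lesssim sQ^2/k$ for all $s\ge s_0$.
\end{lemma}
\begin{proof}
Put $v_1=T_sv$ and $v_2=S_sv=Xv_1$, so that $v=v_1-Xv_2$. By the definition of $\fb$, we have $|v_i|_\fb^2=2s\Re\fp(Xv_i,v_i)$. Subtracting gives the exact identity
\begin{equation}\label{exact}
|v_1|_\fb^2-|v_2|_\fb^2=2s\Re\fp(v,S_sv).
\end{equation}

By Lemma \ref{l:comm}, $X$ is almost skew-symmetric for $\fb$. That is, for $v',v''$ in its domain,
\begin{equation}\label{skew}
|\fb(Xv',v'')+\fb(v',Xv'')|\le\frac\Lambda s|v'|_\fb|v''|_\fb.
\end{equation}
Let $J=|v_1|_\fb^2+|v_2|_\fb^2$ and $I(s)=\Re\fb(v,T_sv)$. By \eqref{skew},
\begin{align*}
I&=\Re\fb(v_1-Xv_2,v_1)=J+O(\Lambda J/s),\\
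sI'&=-2\Re\fb(v_1-Xv_2,XT_sv_2)=2\Re\fb\big(v_2,(1-X^2)T_sv_2\big)+O(\Lambda J/s)\\
&=2|v_2|_\fb^2+O(\Lambda J/s).
\end{align*}
In particular $I\simeq J$ when $C_2$ is large. Combining these formulas with \eqref{exact},
\[
-\frac{d}{ds}\frac{I}{s}=\frac2s\Re\fp(v,S_sv)+O\Big(\frac{\Lambda}{s^2}\Big)\frac Is.
\]

Integrate from $s$ to $s'$ and let $s'\to\infty$, using that $I\le2|v|_\fb^2$. By Lemma \ref{l:flux},
\[
\sup_{s\ge s_0}\frac{I(s)}s\le\frac{CQ^2}{k}+\frac{C\Lambda}{s_0}\sup_{s\ge s_0}\frac{I(s)}s.
\]
The last term is absorbed when $C_2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dbc}]
Since $v$ is supported in $\{|x|\le R\}$, the norms of $T_sv$ and $S_sv$ on $\{|x|\ge2R\}$ are at most $2^{-s}\nm v$. The Poincar\'e inequality and Lemmas \ref{l:comm} and \ref{l:mourre} therefore give
\[
\nm{T_{s_0}v}\lesssim(s_0Q^2/k)^{1/2}+2^{-s_0}\nm v.
\]
In the same way, since $S_sv=s^{-1}\Xc T_sv$,
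\[
\nm{S_sv}\lesssim s^{-1}\big((sQ^2/k)^{1/2}+\nm v\big).
\]
Insert these bounds into $v=T_{s_0}v-2\int_{s_0}^\infty S_s^2v\,ds/s$ and absorb the terms with $\nm v$. This gives $\nm v^2\lesssim s_0Q^2/k$. By \eqref{Nv} and \eqref{NQ},
\[
N^2\lesssim s_0\nm fN+\frac{s_0}{k}(N^2+\nm f^2).
\]
By \eqref{qsize}, $s_0/k\to0$. So $N\lesssim s_0\nm f\simeq\nm f/q(g)$. The statement about resonances follows from Lemma \ref{l:complex}.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}
We test the equation against a bouncing ball mode that is cut off in a layer of logarithmic width.

\begin{proof}
Take $q$ as in Example \ref{e:smooth}. For large $n$, let $\ell=\ln(n)^{-(\alpha+1)/\alpha}$, and define $r_n>1$ by requiring $V=n^{-2}\ell^{-2}$ on $\{|x|=r_n\}$. Then $r_n-1\simeq\ln(n)^{-1/\alpha}\gg\ell$.

Let $\phi$ be the first normalized Dirichlet eigenfunction of $\{|x|<r_n\}$, with eigenvalue $\mu_n\simeq1$. Let $\psi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
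\[
k^2=n^2+\mu_n,\qquad\varphi=\psi\Big(\frac{r_n-|x|}{\ell}\Big)\phi,\qquad v_0=\varphi\sin(n\pi Y),\qquad f=L^{-1/2}v_0.
\]
Then $\nm f\simeq1$ and $s_0\simeq\ell^{-1}$. Theorem \ref{t:dbc} gives $N\lesssim\ell^{-1}$, and so $Q^2\lesssim n/\ell$.

Equation \eqref{veq} with $v'=v_0$ reads
\begin{equation}\label{pair}
\nm{v_0}^2=-\jp{v,\Theta\sin(n\pi Y)}+\fr(v,v_0),\qquad\Theta=(\Delta+\mu_n)\varphi+n^2(1-\pi^2L^{-2})\varphi.
\end{equation}
On $\supp\varphi$, Lemma \ref{l:auto} gives $|\gamma|+|\p_Y\gamma|\lesssim n^{-7/4}$. We also have $\nm{(\nabla_x+\mathcal G)v}\lesssim Q$ and $\nm{\nabla\varphi}\lesssim1$. Hence
\[
|\fr(v,v_0)|=|\jp{(\nabla_x+\mathcal G)v,\mathcal Gv_0}+\jp{\mathcal Gv,\nabla_xv_0}|\lesssim n^{-3/4}Q+n^{-7/4}(kN+1)=o(1).
\]

The function $\Theta$ is supported in $\{1\le|x|\le r_n\}$. On that set define $\tau\ge0$ by $n^2V=\ell^{-2}e^{-\tau}$. Then $1\lesssim\ell|\nabla\tau|\lesssim(1+\tau)^{(\alpha+1)/\alpha}$. In particular $r_n-|x|\lesssim\ell\tau$, and $\tau\lesssim1$ where $r_n-|x|\le2\ell$. Since $|\phi|\lesssim r_n-|x|$, with $X=\Xc/s_0$ we obtain
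\[
|(1+X)\Theta|\lesssim\ell^{-1}e^{-3\tau/4},\qquad n^2W\gtrsim\ell^{-3}e^{-\tau}.
\]
Therefore
\[
\int_{1<|x|<r_n}\frac{|(1+X)\Theta|^2}{n^2W}\,dx\lesssim\ell\int_{1<|x|<r_n}e^{-\tau/2}\,dx\lesssim\ell^2.
\]

Let $v_3=(T_{s_0}+S_{s_0})v$, so that $v=(1-X)v_3$. Integrate by parts in $x$ and $Y$, and use Lemmas \ref{l:comm} and \ref{l:mourre}. This gives
\[
|\jp{v,\Theta\sin(n\pi Y)}|=\frac{1}{n\pi}|\jp{\p_Yv_3,(1+X)\Theta\cos(n\pi Y)}|\lesssim\ell|v_3|_\fb\lesssim(\ell Q^2/k)^{1/2}.
\]
By \eqref{pair}, $Q^2/k\gtrsim\ell^{-1}$. Since $Q^2/k=\nm fN+o(1)$, we conclude that $N\gtrsim\ell^{-1}\nm f$.
\end{proof}

\appendix
\section{Basic Lemmas}\label{s:appx}

The first lemma provides the decomposition used in Lemma \ref{l:small}.

\begin{lemma}\label{l:div}
Fix a Schwartz function $a$ on $\R^{d-1}$ and a constant $C_1>0$. Let $|\vartheta|\le1/2$, let $t=\vartheta-\frac12|\Xi|^2$, and let $e$ be a unit vector. Then there are Schwartz functions $A$ and $B$ such that
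\[
a\,\frac{\sin\pi t}{t}=A+B\sin\pi t,
\]
and the inverse Fourier transform of $A$ vanishes on $\{X\cdot e\le C_1\}$. The seminorms of $A$ and $B$ are bounded uniformly in $\vartheta$ and $e$.
\end{lemma}
\begin{proof}
Write $\Xi=-\zeta e+\Xi'$ with $\Xi'\perp e$, and put $\tau=2\vartheta-|\Xi'|^2\le1$. Then $2t=\tau-\zeta^2$. For $\tau\in[-1,1]$ and $j\ge1$, let $\zeta_{\pm j}=\pm(\tau+2j)^{1/2}$. These are the points where $t=-j$. Define
\[
E(\zeta,\tau)=\exp\big(-(1-i\zeta)^{1/2}\big)\prod_{j\ne0}\frac{\zeta-\zeta_j}{\zeta-\zeta_j+ij^{-2}}.
\]
The product converges for $\Im\zeta\ge0$, where each factor has modulus at most $1$. So $E$ is holomorphic in the upper half-plane and is $O(e^{-c|\zeta|^{1/2}})$ there. Its real zeros are exactly the $\zeta_j$.

For real $\zeta$, there are $O(\jp\zeta^2)$ factors with $|\zeta_j|\le|\zeta|+1$. Their derivatives of order $m$ in $(\zeta,\tau)$ are $O(j^{2m})=O(\jp\zeta^{4m})$. For the other factors, the derivatives of positive order are $O(j^{-2})$. Hence $E$ is smooth in $\tau$, with values in the Schwartz functions of $\zeta$.

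Let $\psi$ be smooth, equal to $1$ on $[-1/2,\infty)$ and to $0$ on $(-\infty,-3/4]$. For $\tau\ge-1$, the function $b=\pi a\,\psi(t)e^{-iC_1\zeta}/E$ is smooth, since $E\ne0$ where $t>-1$. By Whitney's theorem on even functions \cite{Whi43}, we can write $b=b_0(\zeta^2,\Xi')+\zeta b_1(\zeta^2,\Xi')$. The functions $b_0$ and $b_1$ are smooth for all real values of the first argument, and depend smoothly on parameters. Set
\[
A=\psi(\tau)e^{iC_1\zeta}E(\zeta,\tau)\big(b_0(\tau,\Xi')+\zeta b_1(\tau,\Xi')\big).
\]
This is a Schwartz function. By the Paley--Wiener theorem in $\zeta$, its inverse Fourier transform vanishes on $\{X\cdot e\le C_1\}$.

It remains to divide $a\sin(\pi t)/t-A$ by $\sin\pi t$. Since $\tau-\zeta^2=2t$, on the compact set $\{t\ge-1/2\}$ the function $A-\pi a\psi(\tau)$ is $t$ times a smooth function. The same is true of $1-\psi(\tau)$, because $t\le-1/4$ on its support. So the quotient is smooth on that set.

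The other zeros of $\sin\pi t$ are the spheres $\{t=-j\}$, $j\ge1$. They are simple, with $|\nabla t|\ge1$, and the numerator is a Schwartz function vanishing on each of them. So the quotient $B$ is Schwartz. All bounds are uniform, because the construction depends smoothly on $\vartheta$ and on the rotation that defines the coordinates, and these range over a compact set.
\end{proof}

The second lemma shows that smooth convex profiles satisfy polynomial derivative bound conditions automatically.

\begin{lemma}\label{l:auto}
Suppose the obstacles are smooth. For every multi-index $\beta$ and every $\e\in(0,1)$, we have $|\p^\beta V_j|\le CV^{1-\e}$ near $\overline\omega$, for $j=0,1$.
\end{lemma}
\begin{proof}
Fix $x$ near $\overline\omega$, a number $r\in(0,1]$, and an integer $m>|\beta|/\e$. By convexity, $0\le V_j(x+r(x'-x))\le V(x)$ for all $x'\in\omega$. So the Taylor polynomial
\[
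x'\mapsto\sum_{|\beta'|<m}\frac{r^{|\beta'|}\p^{\beta'}V_j(x)}{\beta'!}(x'-x)^{\beta'}
\]
is bounded on $\omega$ by $V(x)+Cr^m$. All norms on polynomials of degree less than $m$ are equivalent. Therefore
\[
r^{|\beta|}|\p^\beta V_j(x)|\le C(V(x)+r^m).
\]
Take $r=V(x)^{1/m}$, or let $r\to0$ if $V(x)=0$.
\end{proof}

\end{document}
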